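\documentclass[amsmath,amssymb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsthm,braket}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal Qumode-Qubit State Transfer and an Exact Linear-Size Quantum Fourier Transform using Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hybrid quantum processors must move information between qubits and oscillators. Recent work transfers $n$ qubits to Gaussian wavepackets on $m$ qumodes in time $\cO(2^{n/m})$, and approximates the quantum Fourier transform (QFT) to error $\epsilon$ in time $\cO(m2^{n/m}/\epsilon+m^2)$. Squeezing has since been shown to make transfer possible in polynomial time. We prove that, with Gaussian gates and conditional displacements of bounded strength, the optimal time for wavepacket transfer is $\Theta(n/m+\log\log(m/\epsilon))$. We also determine the energy cost of speed. For any encoding, a transfer in time $T$ must reach a mean energy $\Omega(4^{n/m}/T^2)$ per qumode, which for fast protocols is nearly the square of the known storage bound. Our protocol attains this bound up to a factor $\cO(\log^2(m/\epsilon))$. Finally, we implement the QFT with zero error, $\cO(n)$ gates and runtime $\cO(n/m+\log n)$. At fixed $n/m$, its gate count and runtime are both optimal and each qumode holds $\cO(1)$ photons.
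\end{abstract}

\maketitle

\section{Introduction}

A single bosonic mode, or qumode, can hold the state of many qubits. This makes oscillators useful for quantum error correction, simulation and communication~\cite{liu2024hybrid,gkp}, and it raises the question of what it costs to load a multi-qubit state into them.

Early conversion protocols~\cite{schmuser,hastrup,liu2024mixed} take a time exponential in the number $n$ of qubits. Bierman, Mohapatra, Zhou and Liu~\cite{bierman} divide the qubits among $m$ qumodes and encode each group into Gaussian wavepackets of spacing $\Delta$. Their runtime is $\cO(2^{n/m}(\Delta+\log(1/\epsilon)))$, with error $\epsilon$ per qubit. From this transfer they build an approximate quantum Fourier transform (QFT) with runtime $\cO(m2^{n/m}/\epsilon+m^2)$. The factor $1/\epsilon$ comes from padding qubits, whose removal they leave open.

Squeezing can shorten the transfer. Brenner and coauthors used it to manipulate individual bits stored in an oscillator~\cite{brennerfactoring,brennergates}. The strongest results on transfer that we know of are due to Furches and Ortiz Marrero~\cite{furches}. Sharpening Ref.~\cite{brennertrading}, they show that the stored state needs $\Omega(2^{n/m})$ photons per qumode. Without squeezing, they find that a displacement of order $2^{n/(2m)}$ per qumode is necessary and, up to logarithms, sufficient. With squeezing, they reach a time that is linear in $n/m$ up to logarithmic factors at fixed $m$ and $\epsilon$, and they show that $\Omega(n/m)$ squeezing is needed. In their simulations, strong squeezing drives the photon number up, away from their lower bound.

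The QFT also has a history outside state transfer. Brown, De, Kendon and Munro~\cite{brown} implement it with $\cO(n)$ sequential conditional displacements of one oscillator, counting each as one operation whatever its amplitude. On qubits alone, the known exact circuits have superlinear size~\cite{kayal,mele}, and this is necessary under a counting hypothesis~\cite{dongfan}.

In this work we prove three results. Write $L=\ln(m/\epsilon)$, where $\epsilon$ is the total error. Theorem~\ref{thm:transfer} performs the wavepacket transfer of Ref.~\cite{bierman}, starting from the vacuum, in time $\cO(n/m+\log L)$. This improves on Ref.~\cite{bierman} exponentially in both $n/m$ and $L$, and Corollary~\ref{cor:optimal} shows that it is optimal in $n$, $m$ and $\epsilon$ jointly.

Theorem~\ref{thm:qft} implements the QFT exactly, with $\cO(n)$ gates of bounded strength and runtime $\cO(n/m+\log n)$. At fixed $n/m$ the runtime falls from $\cO(n/\epsilon+n^2)$ to $\cO(\log n)$. The circuit never transfers the input to the qumodes, so the storage bound does not apply to it. For example, $\sqrt n$ qumodes with $\cO(1)$ photons each suffice for linear size.

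Theorem~\ref{thm:tradeoff} shows that the runtime $T$ and the peak energy per qumode $E$ of any transfer obey $T^2E=\Omega(4^{n/m})$. A rise in photon number of the kind observed in Ref.~\cite{furches} is thus unavoidable: for polynomial-time transfer, the exponent in the energy bound doubles. Theorem~\ref{thm:transfer} follows this trade-off to within a factor $\cO(L^2)$, from the optimal runtime up to $T\sim2^{n/(2m)}$, where the storage bound takes over.

Sec.~\ref{sec:background} fixes the model and recalls geometric phase gates. Sec.~\ref{sec:protocols} constructs the protocols, and Sec.~\ref{sec:runtime} proves their runtime and error bounds. Sec.~\ref{sec:lower} proves the lower bounds for transfer. Sec.~\ref{sec:comparison} compares our QFT with qubit circuits, and Sec.~\ref{sec:conclusion} concludes. Two technical lemmas are proved in the appendices.

\section{Background}\label{sec:background}

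Sec.~\ref{sec:model} lists the gates and cost measures, Sec.~\ref{sec:task} defines the transfer task, and Sec.~\ref{sec:bus} reviews how an oscillator mediates phases between qubits.

\subsection{Hybrid Gates and Their Cost}\label{sec:model}

The processor has qubits and $m$ qumodes with $[\hat x_\mu,\hat p_\nu]=i\delta_{\mu\nu}$. For $u,v\in\mathbb R^m$ put $X(u)=e^{-iu\cdot\hat p}$ and $Z(v)=e^{iv\cdot\hat x}$. Scalar arguments refer to a single qumode. The squeezer acts as $(S(\lambda)\varphi)(q)=\lambda^{-1/2}\varphi(q/\lambda)$. Then
\begin{equation}\label{eq:weyl}
Z(v)X(u)=e^{iv\cdot u}X(u)Z(v),\quad
S(\lambda)X(u)S(\lambda)^\dagger=X(\lambda u),\quad
S(\lambda)Z(v)S(\lambda)^\dagger=Z(v/\lambda).
\end{equation}
The \emph{elementary gates} are:
\begin{enumerate}
\item one- and two-qubit unitaries;
\item single-mode $X(u)$ or $Z(v)$ with $|u|,|v|\le1$, controlled by one qubit;
\item the Gaussian gates $e^{-i\theta\hat n}$ with $|\theta|\le\pi$, $e^{i\theta\hat x_\mu\hat x_\nu}$ with $|\theta|\le1$ and $\mu\ne\nu$, and $S(\lambda)$ with $\frac12\le\lambda\le2$.
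\end{enumerate}
Gates are noiseless and any two systems may interact. The \emph{runtime} $T$ is the number of layers of elementary gates acting on disjoint systems. A displacement by $u$ therefore costs $\lceil|u|\rceil$, so large amplitudes are charged as in Refs.~\cite{liu2024mixed,bierman}.

For $m\ge2$, squeezers add no power to the gates used in the QFT circuit of Ref.~\cite{bierman}. Conjugating $e^{i\theta\hat x_\mu\hat x_\nu}$ by a quarter rotation gives the SUM gate $\hat x_\mu\mapsto\hat x_\mu+\theta\hat x_\nu$. Four SUM gates of alternating direction, with coefficients $\lambda-1$, $1$, $\lambda^{-1}-1$ and $-\lambda$, multiply to $S(\lambda)\otimes S(1/\lambda)$. Conjugating this by a quarter rotation of the second qumode gives $S(\lambda)\otimes S(\lambda)$. The product of the two is $S(\lambda^2)\otimes I$.

The qumodes start in the vacuum. The \emph{peak energy} $E$ is the maximum of $\frac1m\sum_\mu\langle\hat n_\mu+\frac12\rangle$ over all inputs and all layer boundaries. To bound it from above we use the \emph{radius} of a state, defined as the largest of the numbers $\langle\hat x_\mu^2\rangle^{1/2}$ and $\langle\hat p_\mu^2\rangle^{1/2}$. The energy of each qumode is at most the squared radius. Qubit gates preserve these root mean squares. A conditional displacement raises that of the displaced quadrature by at most its amplitude, and $S(\lambda)$ multiplies them by at most $\max(\lambda,1/\lambda)$.

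\subsection{State Transfer}\label{sec:task}

For state transfer we take $k=n/m$ to be an integer. Let $W$ be a linear map from $n$ qubits to $m$ qumodes. A circuit $U$ \emph{transfers with encoding $W$ and error $\epsilon$} if
\begin{equation}\label{eq:task}
\bigl\|U\ket\psi\ket0_{\rm anc}\ket{\rm vac}-\ket0\ket0_{\rm anc}\,W\ket\psi\bigr\|\le\epsilon
\end{equation}
for every unit vector $\ket\psi$. The fidelity with the normalized target is then at least $1-\epsilon^2$. The \emph{wavepacket encoding} of Ref.~\cite{bierman} splits $x$ into $k$-bit digits $x^{(1)},\dots,x^{(m)}$ and sets
\begin{equation}\label{eq:packets}
W\ket x=\bigotimes_{\mu=1}^mX(x^{(\mu)}\Delta)\ket{\varphi},\qquad
\varphi(q)=(2\pi\sigma^2)^{-1/4}e^{-q^2/4\sigma^2}.
\end{equation}

\subsection{Geometric Phase Gates}\label{sec:bus}

If $u$ and $v$ are functions of the computational basis state of some qubits, Eq.~\eqref{eq:weyl} gives the closed loop
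\begin{equation}\label{eq:loop}
Z(-v)X(-u)Z(v)X(u)=e^{iv\cdot u}.
\end{equation}
This is a phase gate on the qubits and the identity on the qumodes, whatever their state.

Let $F_N$ be the QFT in dimension $N$. For $N=2^n$, write the input as $x=\sum_jx_j2^{n-j}$ and the output as $y=\sum_jy_j2^{j-1}$. Then
\begin{equation}\label{eq:qft}
\sqrt N\bra yF_N\ket x=e^{2\pi ixy/N}=\exp\Bigl(\pi i\sum_{j\le j'}2^{j-j'}y_jx_{j'}\Bigr).
\end{equation}
Inside a transform, qubit $j$ holds first $x_j$ and then $y_j$. A final layer of swaps, which we leave implicit, restores the usual order. The next lemma is a block version of the construction of Ref.~\cite{brown}.

\begin{lemma}[Bus identity]\label{lem:bus}
Cut the qubits into consecutive cells $1,\dots,g$, and let $F^{(\mu)}$ be the QFT of cell $\mu$. Let $u_\mu$ depend on the input bits of cell $\mu$ and $v_\mu$ on its output bits. Suppose that $v_\nu\cdot u_\mu=\pi\sum_{j\in\nu,\,j'\in\mu}2^{j-j'}y_jx_{j'}$ whenever $\nu<\mu$. Then
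\begin{equation}\label{eq:bus}
Z\Bigl(-\sum_\mu v_\mu\Bigr)\bigl[Z(v_g)F^{(g)}X(-u_g)\bigr]\cdots\bigl[Z(v_1)F^{(1)}X(-u_1)\bigr]X\Bigl(\sum_\mu u_\mu\Bigr)=F_N\otimes I.
\end{equation}
\end{lemma}
\begin{proof}
Each $u_\mu$ is read only before $F^{(\mu)}$, and each $v_\mu$ only after it. The $(y,x)$ matrix element is therefore the product of the matrix elements of the $F^{(\mu)}$, times a product of displacements with numerical arguments. For $\nu=1,\dots,g$ in turn, move $Z(v_\nu)$ to the right past the remaining position displacement $X(\sum_{\mu>\nu}u_\mu)$. All displacements then cancel, leaving $\exp(i\sum_{\nu<\mu}v_\nu\cdot u_\mu)$. These are the terms of Eq.~\eqref{eq:qft} that join different cells.
\end{proof}

With one qumode and one qubit per cell, $F^{(j)}$ is a Hadamard gate, and for any $R>0$ we may take
\begin{equation}\label{eq:single}
u_j=\sqrt\pi\,R\,2^{-j}x_j,\qquad v_j=\sqrt\pi\,R^{-1}2^{j}y_j.
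\end{equation}
Whatever $R$ is, the largest of these amplitudes is exponential in the number of qubits.

\section{Multi-Mode Protocols}\label{sec:protocols}

Secs.~\ref{sec:transfer} and~\ref{sec:qft} describe the two protocols in terms of large operations. Sec.~\ref{sec:mapping} reduces those operations to elementary gates.

\subsection{Multi-Mode State Transfer}\label{sec:transfer}

As in Ref.~\cite{bierman}, each qumode receives $k$ qubits and all qumodes work in parallel. We displace the qumode by the value of its register, and then erase the register by subtracting the position of the qumode from it. Erasure by phase estimation goes back to Ref.~\cite{schmuser}, and Gaussian windows for phase estimation appear in Ref.~\cite{rendon}. Here the window occupies only $\cO(\log L)$ extra qubits, which act as fractional bits of the register. The Fourier transforms needed for the subtraction use Eq.~\eqref{eq:bus} on the same qumode that is being loaded.

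Let $A=2^a$ be the least power of two with $A\ge\frac{16}{\pi}\ln(30m/\epsilon)$. For $\epsilon\le\frac14$ we have $A\ge\max(32,L)$ and $A=\Theta(L)$. Set
\begin{equation}\label{eq:params}
d=2^k,\qquad K=dA,\qquad h=\sqrt{2\pi/K},\qquad\Delta=Ah,\qquad\sigma=(2d)^{-1/2},
\end{equation}
so that $\Delta^2/\sigma^2=4\pi A$. We append $a$ ancilla qubits to the register and identify $\ket x\ket j$ with $\ket{Ax+j}\in\mathbb C^K$. The window is the unit vector
\begin{equation}
\ket w\propto\sum_{j=0}^{A-1}e^{-\pi(j-A/2)^2/A}\ket j.
\end{equation}
On a register of dimension $M$, let $\hat f\in[-M/2,M/2)$ denote the value in two's complement. For real $t$ define
\begin{equation}
\sX_M^t=F_M\,e^{-2\pi it\hat f/M}F_M^\dagger.
\end{equation}
These operators form a group in $t$. For integer $t$ they are the cyclic shifts $\ket j\mapsto\ket{j+t\bmod M}$. The protocol on each qumode is:
\begin{enumerate}
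\item Prepare $\ket w$ on the ancillas and $\ket\varphi=S(d^{-1/2})\ket{\rm vac}$ on the qumode.
\item Apply $X(x\Delta)$, controlled by the value $x$ of the $k$ data qubits.
\item Apply $\sX_K^{-\hat x/h}=F_KZ(h\hat f)F_K^\dagger$ to all $k+a$ qubits.
\item Apply $\sX_A^{\hat x/h}=F_AZ(-dh\hat f)F_A^\dagger$ to the $a$ ancillas.
\item Undo the preparation of $\ket w$.
\end{enumerate}
Step 3 clears the data qubits, but it shifts the window by the offset of the position from the center of its wavepacket. Step 4 removes that shift. It acts modulo $\Delta$, so it does not bring $x$ back.

\subsection{Multi-Mode QFT}\label{sec:qft}

We start from a shallow circuit that is accurate on average and then make it exact. Put $b=2\lceil\log_2n\rceil+6$ and $D=2^b$. Consider a register of $s$ blocks of $b$ qubits, with $sb\le n$, and let $N=D^s$. Let $F_{\rm odd}$ and $F_{\rm even}$ apply $F_D$ to every odd or every even block. Let $P_j$ multiply the state $\ket y\ket x$ of blocks $j$ and $j+1$ by $e^{2\pi iyx/D^2}$. Write $P_{\rm odd}$ and $P_{\rm even}$ for the products over odd and even $j<s$. Define
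\begin{equation}\label{eq:optimistic}
\tilde F=F_{\rm odd}\,P_{\rm even}\,F_{\rm odd}^\dagger F_{\rm even}\,P_{\rm odd}\,F_{\rm odd},
\end{equation}
followed by a reversal of the block order. Up to conventions, this is the optimistic QFT of Kahanamoku-Meyer \emph{et al.}~\cite{optimistic}. Appendix~\ref{app:overlap} proves the two facts that we need about it.

\begin{lemma}[Overlap]\label{lem:overlap}
The number $c=\tr(F_N^\dagger\tilde F)/N$ satisfies $|c|\ge\frac12$. It can be computed classically to $p$ bits in time polynomial in $n$ and $p$.
\end{lemma}

Let $\sX\ket x=\ket{x+1\bmod N}$ and $\sZ\ket x=e^{2\pi ix/N}\ket x$, so that $F_N\sX=\sZ F_N$ and $F_N\sZ=\sX^{-1}F_N$. Averaging any operator over conjugation by the $\sX^\alpha\sZ^\beta$ gives its normalized trace times the identity. Applying this to $F_N^\dagger\tilde F$ yields
\begin{equation}\label{eq:twirl}
\frac1{N^2}\sum_{\alpha,\beta=0}^{N-1}\sX^\beta\sZ^{-\alpha}\,\tilde F\,\sX^\alpha\sZ^\beta=c\,F_N.
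\end{equation}
Introduce ancilla registers for $\alpha$ and $\beta$, and one further qubit. Let $\mathcal B$ be the following circuit.
\begin{enumerate}
\item Apply Hadamard gates to both ancilla registers.
\item Apply the summand of Eq.~\eqref{eq:twirl} to the data, controlled by $\alpha$ and $\beta$. The factor $\tilde F$ needs no control.
\item Repeat the Hadamard gates, and apply to the further qubit a unitary with top left entry $1/(2c)$.
\end{enumerate}
Let $\Pi$ project these ancillas onto zero, and put $\mathcal R=I-2\Pi$. Then $B=\Pi\mathcal B\Pi$ equals $\frac12F_N\otimes\Pi$. Expanding the two reflections gives
\begin{equation}\label{eq:oaa}
-\Pi\,\mathcal B\mathcal R\mathcal B^\dagger\mathcal R\mathcal B\,\Pi=3B-4BB^\dagger B=F_N\otimes\Pi.
\end{equation}
Since $F_N$ preserves norms, $-\mathcal B\mathcal R\mathcal B^\dagger\mathcal R\mathcal B$ applies $F_N$ exactly and returns the ancillas to zero.

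Eq.~\eqref{eq:oaa} is oblivious amplitude amplification~\cite{berry}, and Ref.~\cite{optimistic} already randomizes $\tilde F$ by shifts and phases. Making a QFT exact by averaging and amplifying is an idea of Mosca and Zalka~\cite{mosca}, recently used by Kayal \emph{et al.}~\cite{kayal}. On qubits its cost is dominated by the \emph{phase product}
\begin{equation}
\Phi_n\ket y\ket x=e^{2\pi ixy/2^n}\ket y\ket x,
\end{equation}
which realizes the controlled powers of $\sZ$ and is implemented there by integer multiplication. We now show that qumodes provide both $\Phi_n$ and $F_D$ at linear size and low energy.

\subsection{Mapping the Protocols to Elementary Gates}\label{sec:mapping}

\subsubsection{Single-mode sweeps}

Let $R=2^{\ell/2}$. A \emph{sweep of length $\ell$} is a sequence of steps $j=1,\dots,\ell$ on one qumode, or the inverse of such a sequence. Step $j$ consists of $\cO(1)$ gates. Each is a qubit gate, a conditional $X(u)$ with $|u|=\cO(R2^{-j})$, or a conditional $Z(v)$ with $|v|=\cO(2^j/R)$. By Eqs.~\eqref{eq:bus} and~\eqref{eq:single}, a QFT on at most $\ell$ qubits consists of three sweeps.

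We amplify displacements by telescoping squeezers, as in Refs.~\cite{brennerfactoring,furches}. Capping the squeezing gives a trade-off between time and energy.

\begin{lemma}[Cost of a sweep]\label{lem:sweep}
For $1\le\tau\le R$, a sweep can be implemented exactly with $\cO(\ell+\tau)$ elementary gates. If the qumode starts with radius $\cO(R)$, it ends with radius $\cO(R)$ and has radius $\cO(R^2/\tau)$ throughout.
\end{lemma}
\begin{proof}
Let $\Lambda=R/\tau$, and let $\lambda_j$ be the point of $[1/\Lambda,\Lambda]$ nearest to $R2^{-j}$. By Eq.~\eqref{eq:weyl}, step $j$ equals $S(\lambda_j)U_jS(\lambda_j)^\dagger$, where $U_j$ is the same step with amplitudes
\begin{equation*}
|u|/\lambda_j=\cO(1+\tau2^{-j}),\qquad|v|\lambda_j=\cO(1+\tau2^{j-\ell}).
\end{equation*}
The $U_j$ together cost $\cO(\ell+\tau)$ gates. Since $1\le\lambda_j/\lambda_{j+1}\le2$, neighboring squeezers merge into one elementary gate. The two outer squeezers cost $\cO(\ell)$ gates.

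The original amplitudes sum to $\cO(R)$, so the original sequence keeps the radius at $\cO(R)$, also partway through a displacement. Every state of the new circuit is such a state acted on by some $S(\lambda)$ with $\lambda\in[1/\Lambda,\Lambda]$. Its radius is $\cO(R\Lambda)$.
\end{proof}

With $\tau=1$, this already gives an exact QFT with $\cO(n)$ elementary gates. However, its runtime is $\cO(n)$ and its energy bound is $\cO(4^n)$. To improve both, we confine sweeps to short cells.

\subsubsection{Block transform}

Cut a register into cells of length $w$, the last of which may be shorter. Number the bits within each cell by $1,\dots,w$, and treat missing bits as zero. For cell $\mu$ define
\begin{equation}
\xi_\mu=\sum_{j=1}^wx_j2^{-j}\in[0,1),\qquad\eta_\mu=\sum_{j=1}^wy_j2^{j-w-1}\in[0,1).
\end{equation}
With $\lambda=2^{-w}\le\frac12$, the terms of Eq.~\eqref{eq:qft} that join cells $\nu<\mu$ contribute the angle $2\pi\eta_\nu\xi_\mu\lambda^{\mu-\nu-1}$. Give each of $g$ consecutive cells its own qumode, and let $e_\mu$ be the standard basis vectors. This angle equals $v_\nu\cdot u_\mu$ for
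\begin{equation}\label{eq:uv}
u_\mu=\xi_\mu e_\mu,\qquad v_\nu=2\pi\eta_\nu\sum_{\mu=\nu+1}^g\lambda^{\mu-\nu-1}e_\mu,
\end{equation}
while $v_\nu\cdot u_\mu=0$ for $\nu\ge\mu$. The decay of the angles now comes from the overlaps of bounded vectors, so large displacements are no longer needed.

\begin{lemma}[Block transform]\label{lem:block}
For $k\ge1$, the QFT on $b$ qubits can be implemented exactly with $\cO(b)$ elementary gates on $g=\lceil b/k\rceil$ qumodes. The circuit acts as the identity on the qumodes. From the vacuum, its radius stays $\cO(2^k)$.
\end{lemma}
\begin{proof}
Use Eq.~\eqref{eq:bus} with $w=k$ and the vectors of Eq.~\eqref{eq:uv}. Implement $F^{(\nu)}$ on qumode $\nu$ by three sweeps with $\tau=1$, whose length is that of the cell.

Let $C_\mu=e^{-i\lambda\hat x_{\mu+1}\hat p_\mu}$, and let $G_\mu=C_\mu C_{\mu+1}\cdots C_{g-1}$ with $G_g=I$. Downward induction on $\mu$ gives
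\begin{equation}\label{eq:suffix}
G_1^\dagger\hat x_\mu G_1=G_\mu^\dagger\hat x_\mu G_\mu=\sum_{\mu'\ge\mu}\lambda^{\mu'-\mu}\hat x_{\mu'}.
\end{equation}
Writing $Z_\mu$ for a momentum displacement of qumode $\mu$, we obtain for $\nu<g$
\begin{equation}\label{eq:conj}
Z(v_\nu)=G_{\nu+1}^\dagger Z_{\nu+1}(2\pi\eta_\nu)G_{\nu+1},\qquad
Z\Bigl(\pm\sum_\nu v_\nu\Bigr)=G_1^\dagger\prod_{\nu<g}Z_{\nu+1}(\pm2\pi\eta_\nu)\,G_1.
\end{equation}
The operator $G_{\nu+1}$ does not act on qumode $\nu$. The factors between two consecutive momentum kicks therefore simplify:
\begin{equation*}
G_{\nu+1}F^{(\nu)}X(-u_\nu)G_\nu^\dagger=F^{(\nu)}X(-u_\nu)C_\nu^\dagger.
\end{equation*}
Only $\cO(g)$ SUM gates remain. Outside the sweeps, each qubit controls $\cO(1)$ displacements of bounded amplitude. The total is $\cO(b)$ gates.

In Eq.~\eqref{eq:bus}, the amplitudes applied to any one quadrature sum to at most $4\pi/(1-\lambda)\le8\pi$. That sequence thus has radius $\cO(1)$. Outside the sweeps, each state of our circuit is a state of that sequence acted on by some $G_\mu$. This operator changes positions as in Eq.~\eqref{eq:suffix}, and maps $\hat p_{\mu'}$ to $\hat p_{\mu'}-\lambda\hat p_{\mu'-1}$ for $\mu'>\mu$. It at most doubles the radius. Inside the sweeps, Lemma~\ref{lem:sweep} gives radius $\cO(2^k)$.
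\end{proof}

\subsubsection{Phase product}

\begin{lemma}[Parallel phase product]\label{lem:phase}
Fix an integer $r\ge1$. Let $m\le n$, and let $k$ be an integer with $n/m^r\le k\le\lceil n/m\rceil$. Then $\Phi_n\otimes I$ can be implemented exactly with $\cO(n)$ elementary gates and runtime $\cO\bigl(\frac nm(1+\frac{\log m}k)\bigr)$. From the vacuum, the radius stays $\cO(2^k)$.
\end{lemma}
\begin{proof}
We apply each term of Eq.~\eqref{eq:qft} once. First cut the indices into cells of length $k$. The terms inside one cell are produced by the loop~\eqref{eq:loop}, with $u=\sum u_j$ and $v=\sum v_j$ taken from Eq.~\eqref{eq:single}. The additional terms with $j>j'$ are multiples of $2\pi$. This loop consists of four sweeps, so it takes $\cO(k)$ gates at radius $\cO(2^k)$. Treating $m$ cells at a time takes total time $\cO(n/m)$.

Next consider a group of $g\le m$ consecutive cells of any length $w$. The terms joining different cells of the group are produced by the loop~\eqref{eq:loop}, with $u=\sum u_\mu$ and $v=\sum v_\nu$ taken from Eq.~\eqref{eq:uv}. We implement $Z(\pm v)$ by Eq.~\eqref{eq:conj}, and $G_1$ by the prefix network of Brent and Kung~\cite{brentkung}:
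\begin{enumerate}
\item Add $\lambda\hat x_{\mu+1}$ to $\hat x_\mu$ for all odd $\mu<g$.
\item Recurse on the odd qumodes, with $\lambda^2$ in place of $\lambda$.
\item Add $\lambda\hat x_{\mu+1}$ to $\hat x_\mu$ for all even $\mu<g$.
\end{enumerate}
By induction, the odd qumodes hold the sums~\eqref{eq:suffix} after the second stage, and the even ones hold them after the third. The network has $\cO(g)$ gates and depth $\cO(\log g)$. A layer with coefficient $\theta$ multiplies the radius by at most $1+|\theta|$. Any part of the network or its inverse therefore multiplies it by at most $\prod_{t\ge0}(1+\lambda^{2^t})^2=(1-\lambda)^{-2}\le4$. One group thus takes time $\cO(w+\log m)$ at radius $\cO(1)$, with $\cO(1)$ gates per qubit.

Finally we use $r$ levels of grouping. Set $w_1=k$ and $w_{t+1}=g_tw_t$, where $g_t=\min(m,\lceil n/(mw_t)\rceil)$ for $t<r$ and $g_r=m$. Induction gives
\begin{equation*}
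\min(km^{t-1},n/m)\le w_t\le2n/m\qquad(t\le r),
\end{equation*}
so $w_{r+1}\ge n$. At level $t$ the cells have length $w_t$, and groups of $g_t$ cells form the cells of the next level. Two indices in different first-level cells lie in different cells of a common group at exactly one level. Running $\lfloor m/g_t\rfloor$ groups at once covers at least $m/2$ cells in every round but the last. Level $t$ thus needs $\cO(n/(mw_t))$ rounds and $\cO(n)$ gates. Since $w_t\ge k$ and $r$ is fixed, the bounds follow.
\end{proof}

\section{Runtime and Bounds on Fidelity}\label{sec:runtime}

\subsection{State Transfer Protocol}

A single parameter $\tau$ moves the transfer between its fastest and its least energetic form.

\begin{theorem}[Fast parallel state transfer]\label{thm:transfer}
Let $0<\epsilon\le\frac14$, $L=\ln(m/\epsilon)$ and $1\le\tau\le\sqrt{2^{n/m}L}$. The protocol of Sec.~\ref{sec:transfer} transfers $n$ qubits to the wavepacket encoding on $m$ qumodes with error at most $\epsilon$, and
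\begin{equation}
T=\cO\Bigl(\frac nm+\log L+\tau\Bigr),\qquad E=\cO\Bigl(\frac{4^{n/m}L^2}{\tau^2}\Bigr).
\end{equation}
It uses $\cO(n+mL+m\tau)$ elementary gates and $\cO(mL)$ ancilla qubits.
\end{theorem}

\begin{proof}
We begin with the cost on one qumode. Any $a$-qubit state can be prepared exactly with $\cO(2^a)$ one- and two-qubit gates in depth $\cO(a)$, using $\cO(2^a)$ ancillas that return to zero~\cite{yuanzhang}. Steps 1 and 5 therefore take $\cO(A+k)$ gates and time $\cO(a+k)$. The state $\ket\varphi$ has radius at most $\sqrt d$.

Put $\ell=k+a$ and $R=\sqrt K$. In step 2, data bit $x_j$ controls a displacement by $2^{k-j}\Delta=\sqrt{2\pi}R2^{-j}$. In step 3, the $j$th least significant bit of $\hat f$ controls a kick of size $2^{j-1}h=\cO(2^j/R)$. In step 4 that kick has size $\cO(2^{j+k}/R)$. Each of these three operations is a sweep of length $\ell$, and each of the four Fourier transforms is three such sweeps. Since $\tau\le R$, Lemma~\ref{lem:sweep} gives $\cO(\ell+\tau)$ gates and radius $\cO(K/\tau)$. The cost bounds follow from $K=\Theta(2^kL)$.

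We turn to the error of steps 2--4 on one qumode. Put $\delta=e^{-\pi A/16}\le\epsilon/(30m)$. Lemma~\ref{lem:shift} in Appendix~\ref{app:shift} shows that
\begin{equation}\label{eq:shift}
\bigl\|\sX_K^{t}\ket0\ket w-\ket0\,\sX_A^{t}\ket w\bigr\|\le12\delta\qquad\text{for }|t|\le A/4.
\end{equation}
Split $\varphi=\varphi_{\rm in}+\varphi_{\rm out}$, where $\varphi_{\rm in}$ is the restriction to $|q|\le\Delta/4$. For input $\ket x$, step 2 moves $\varphi_{\rm in}$ to the positions $q=h(Ax+t)$ with $|t|\le A/4$. Steps 3 and 4 are diagonal in $q$. At such a position they produce the qubit state
\begin{equation*}
(I\otimes\sX_A^{Ax+t})\,\sX_K^{-Ax-t}\ket x\ket w=(I\otimes\sX_A^{t})\,\sX_K^{-t}\ket0\ket w,
\end{equation*}
which is within $12\delta$ of $\ket0\ket w$ by Eq.~\eqref{eq:shift}. Different $x$ occupy disjoint intervals. Hence $\varphi_{\rm in}$ contributes an error of at most $12\delta$ for every normalized input $\sum_xC_x\ket x$.

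Under $|\varphi|^2$, the probability of $|q|>z\Delta$ is at most $e^{-z^2\Delta^2/2\sigma^2}=e^{-2\pi Az^2}$. So $\varphi_{\rm out}$ contributes a vector of norm at most $\delta$ to the actual output. Its contribution to the target is $\sum_xC_xX(x\Delta)\varphi_{\rm out}$. Cut $\varphi_{\rm out}$ into pieces supported on intervals of length $\Delta$. The translates of any one piece are orthogonal, so this contribution has norm at most
\begin{equation*}
\sqrt2\sum_{l\ge0}e^{-\pi A(l+1/4)^2}\le2\delta.
\end{equation*}
On one qumode, the actual isometry and the target thus differ by at most $15\delta\le\epsilon/(2m)$ in operator norm. Their $m$th tensor powers differ by at most $(1+\frac{\epsilon}{2m})^m-1\le\epsilon$.
\end{proof}

The error bound also holds for narrower wavepackets. Any prescribed $\Delta$ and $\sigma$ with $\Delta/\sigma\ge\sqrt{4\pi A}$ can therefore be reached, by squeezing further in step 1 and rescaling at the end. The runtime at $\tau=1$ is then $\cO(n/m+\log L+|\log\Delta|+|\log\sigma|)$.

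\subsection{The Quantum Fourier Transform on Qumodes}

For the QFT there is no error to bound. The cell length $k$ is now a free parameter that controls the energy.

\begin{theorem}[Exact QFT of linear size]\label{thm:qft}
Fix an integer $r\ge1$. Let $1\le m\le n$, and let $k$ be an integer with $n/m^r\le k\le\lceil n/m\rceil$. The $n$-qubit QFT has an exact unitary implementation using $m$ qumodes, $\cO(n)$ elementary gates and $\cO(n)$ ancilla qubits, with
\begin{equation}\label{eq:qftcost}
T=\cO\Bigl(\frac nm\Bigl(1+\frac{\log n}k\Bigr)\Bigr),\qquad E=\cO(4^k).
\end{equation}
The ancillas return to zero and the qumodes to their initial state. All gate parameters can be computed to $p$ bits in time polynomial in $n$ and $p$. The implied constants depend only on $r$.
\end{theorem}

\begin{proof}
We have $km\ge n^{1/r}\ge b$ for all but finitely many $n$, and for the exceptions we use the textbook circuit. So we may assume $g=\lceil b/k\rceil\le m$. Since $k\le2n/m$, a time $\cO(\log n)$ fits within Eq.~\eqref{eq:qftcost}.

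Write $n=b'+sb$ with $0\le b'<b$. By Eq.~\eqref{eq:qft}, the QFT consists of a QFT on the first $b'$ qubits, the phases with $j\le b'<j'$, and a QFT on the last $sb$ qubits. Lemma~\ref{lem:block} provides the first part. The second is $\Phi_n$ with the unused control bits set to zero. For the third we use Eq.~\eqref{eq:oaa}, which calls each of the following a constant number of times.

\emph{The circuit $\tilde F$ or its inverse.} Each $F_D$ takes $\cO(b)$ gates on $g$ qumodes by Lemma~\ref{lem:block}. Each $P_j$ is a loop~\eqref{eq:loop} with $u=x/D$ and $v=2\pi y/D$, which takes $\cO(b)$ gates on one qumode at radius $\cO(1)$. This is $\cO(n)$ gates in all. Running $\lfloor m/g\rfloor$ blocks at once takes time $\cO(b(1+gs/m))=\cO(b+gn/m)$, which is within Eq.~\eqref{eq:qftcost}.

\emph{Controlled powers of $\sZ$.} These are $\Phi_{sb}^{\pm1}$, again special cases of $\Phi_n^{\pm1}$. Lemma~\ref{lem:phase} applies.

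\emph{Controlled powers of $\sX$.} These are in-place additions or subtractions modulo $2^{sb}$. They have exact circuits with $\cO(n)$ gates, depth $\cO(\log n)$ and $\cO(n)$ ancillas that return to zero~\cite{draper}.

\emph{The reflection $\mathcal R$.} A tree of Toffoli gates implements it with $\cO(n)$ gates and ancillas in depth $\cO(\log n)$.

Each of these subroutines acts as the identity on the qumodes. Each therefore starts from the vacuum, and the radius is $\cO(2^k)$ throughout. The only gate that is not explicit is the one with entry $1/(2c)$, and Lemma~\ref{lem:overlap} computes it.
\end{proof}

\begin{corollary}\label{cor:qft}
The exact QFT can be implemented with $\cO(n)$ elementary gates in each of the following regimes.
\begin{enumerate}
\item For every $m\le n$: $T=\cO(n/m+\log n)$ and $E=\cO(4^{n/m})$.
\item For $n^{1/r}\le m\le n$: $T=\cO(n/m+\log n)$ and $E=\cO(n^2)$.
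\item For $n^{1/r}\le m\le n$: $T=\cO((n/m)\log n)$ and $E=\cO(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $k=\lceil n/m\rceil$, $k=\min(\lceil n/m\rceil,\lceil\log_2n\rceil)$ and $k=1$, respectively.
\end{proof}

At $m=\sqrt n$, for comparison, any QFT that first transfers its whole input needs $\Omega(2^{\sqrt n})$ photons per qumode~\cite{furches}.

\section{Fast state transfer requires excess photons}\label{sec:lower}

Photons are lost at a rate proportional to their number, so it matters whether the energy in Theorem~\ref{thm:transfer} is necessary. Bounds on energy growth alone do not decide this, because squeezing raises the energy quickly. We track instead a phase-space area that squeezing cannot change.

\begin{theorem}[Time-energy bound]\label{thm:tradeoff}
Suppose a circuit on $m$ qumodes and any number of ancilla qubits transfers $n$ qubits with error $\epsilon\le\frac14$, with any encoding. Then
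\begin{equation}
T\sqrt E\ge\frac{2^{n/m}}{32e}.
\end{equation}
\end{theorem}

\begin{proof}
Run the circuit on the maximally mixed input. Let $\hat z=(\hat x_1,\hat p_1,\dots,\hat x_m,\hat p_m)$, let $J$ be the symplectic form, and let $V_{jj'}=\frac12\langle\hat z_j\hat z_{j'}+\hat z_{j'}\hat z_j\rangle$. The matrix $V$ is positive definite, and $\tr V\le2mE$ at every layer boundary. Define
\begin{equation}\label{eq:area}
\cA=\min_{\Sigma\text{ symplectic}}\frac1{2m}\tr(\Sigma V\Sigma^\top).
\end{equation}
By Williamson's theorem, some symplectic $\Sigma$ makes $\mathcal D=\Sigma V\Sigma^\top$ diagonal with equal entries for $\hat x_\mu$ and $\hat p_\mu$. This $\Sigma$ attains the minimum~\cite{bhatia}. So $\cA$ is the mean symplectic eigenvalue of $V$, and it is continuous in $V$. Initially $\cA=\frac12$. Qubit gates and the elementary Gaussian gates leave it unchanged.

For this $\Sigma$ put $H=\Sigma^\top\Sigma$, so that $HVH=\Sigma^\top\mathcal D\Sigma$. Since $\Sigma^{-1}=J\Sigma^\top J^\top$ and $\mathcal D$ commutes with $J$, we also have $V=J\Sigma^\top\mathcal D\Sigma J^\top$. Therefore
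\begin{equation}\label{eq:traceid}
\tr(HVH)=\tr V.
\end{equation}

Now switch on the conditional displacements of one layer continuously, as $\hat z\mapsto\hat z+t\hat\kappa$ for $0\le t\le1$. The entries of $\hat\kappa$ are multiples of projectors on the control qubits, and $\sum_j\hat\kappa_j^2\le m$. At any $t$, keep the current minimizer $\Sigma$ as a trial matrix in Eq.~\eqref{eq:area}. For $t'\to0^+$ this gives
\begin{equation*}
\cA(t+t')\le\cA(t)+\frac{t'}m\sum_j\langle(H\hat z)_j\hat\kappa_j\rangle+\cO(t'^2).
\end{equation*}
By Cauchy--Schwarz and Eq.~\eqref{eq:traceid}, the sum is at most $\sqrt{m\tr(HVH)}=\sqrt{m\tr V(t)}$. By the triangle inequality, $\sqrt{\tr V(t)/m}\le\sqrt{2E}+1$. The upper right derivative of the continuous function $\cA(t)$ is thus at most $\sqrt{2E}+1$, and so is its increase over the layer. Since $E\ge\frac12$ and $T\ge1$, the final state has
\begin{equation}\label{eq:areaupper}
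\cA\le\tfrac12+T(\sqrt{2E}+1)\le4T\sqrt E.
\end{equation}

To bound the final $\cA$ from below, we use the photon-number truncation of Ref.~\cite{furches} in the Williamson frame. Apply to the final state the Gaussian unitary that realizes $\Sigma$. The mean total photon number becomes $\bar N=m(\cA-\frac12)$. By Markov's inequality, there are at most $Q=\lfloor4\bar N\rfloor$ photons with probability at least $\frac34$. By Eq.~\eqref{eq:task}, all qubits are zero with probability at least $1-\epsilon^2$. Both events hold with probability at least $\frac12$, and together they define a subspace of dimension $\binom{Q+m}m$. The global state has no eigenvalue above $2^{-n}$. Hence
\begin{equation*}
2^{n-1}\le\binom{Q+m}m\le\Bigl(\frac{e(Q+m)}m\Bigr)^m\le(4e\cA)^m.
\end{equation*}
So $\cA\ge2^{n/m}/(8e)$, and Eq.~\eqref{eq:areaupper} completes the proof.
\end{proof}

The bound does not depend on the qubits being reset. Suppose only that some decoder recovers the maximally mixed input from the qumodes with entanglement fidelity $F_e\ge\frac9{16}$. Proposition~1 of Ref.~\cite{furches} states that $\sqrt{F_e}\le2^{-n}\operatorname{rank}P+\sqrt{\delta_P}$ for any finite-rank projector $P$ on the qumodes, where $\delta_P$ is the weight outside $P$. This gives $\binom{Q+m}m\ge2^{n-2}$, and the theorem holds with $64e$ in place of $32e$.

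\begin{corollary}\label{cor:optimal}
For $\epsilon\le\frac14$, the least runtime of a transfer to the wavepacket encoding, over all choices of $\Delta$ and $\sigma$, is $\Theta(n/m+\log\log(m/\epsilon))$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:transfer} with $\tau=1$ gives the upper bound. For the lower bound, note that the symplectic matrix of each elementary Gaussian gate has norm at most 2. A layer therefore takes $\rho=\sqrt{\tr V/m}\ge1$ to at most $2\rho+1\le3\rho$, on every input. Hence $2E\le9^T$. Theorem~\ref{thm:tradeoff} then gives $T=\Omega(n/m)$, in agreement with Ref.~\cite{furches}.

Next take the input in which every digit is $(\ket0+\ket1)/\sqrt2$. Its target has squared norm $(1+e^{-\Delta^2/8\sigma^2})^m$. By Eq.~\eqref{eq:task} this is at most $(1+\epsilon)^2\le1+3\epsilon$. Thus
\begin{equation*}
\Delta^2/\sigma^2\ge8\ln\frac m{3\epsilon}\ge L.
\end{equation*}
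Finally take the input in which every digit is 1. In each qumode of the target, the events $\hat x\ge\Delta$ and $|\hat p|\ge1/(4\sigma)$ each have probability at least $\frac12$. In the actual output each has probability at least $\frac14$. Therefore
\begin{equation*}
9^T\ge2E\ge\frac14\Bigl(\Delta^2+\frac1{16\sigma^2}\Bigr)\ge\frac\Delta{8\sigma}\ge\frac{\sqrt L}8.
\end{equation*}
Together with $T\ge1$, this gives $T=\Omega(\log L)$.
\end{proof}

\begin{corollary}
There is a constant $C$ with the following property. For $\epsilon\le\frac14$ and $C(n/m+\log L)\le T\le2^{n/(2m)}$, the least peak energy of a transfer with runtime at most $T$ lies between $\Omega(4^{n/m}/T^2)$ and $\cO(L^2\,4^{n/m}/T^2)$. At fixed $m$ and $\epsilon$ it is $\Theta(4^{n/m}/T^2)$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:tradeoff} with Theorem~\ref{thm:transfer}, taking $\tau$ to be a small constant multiple of $T$.
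\end{proof}

\section{Comparison to qubit QFT}\label{sec:comparison}

A light-cone argument of the kind used by Cleve and Watrous~\cite{clevewatrous} limits hybrid and qubit circuits alike. On input $\ket x$, the least significant output qubit is $(\ket0+e^{2\pi ix/2^n}\ket1)/\sqrt2$, which depends on every input bit. An exact circuit must connect this qubit to all $n$ inputs. It needs at least $n-1$ two-body gates and at least $\log_2n$ layers. The gate count in Corollary~\ref{cor:qft} is therefore always optimal, and the runtime $\cO(n/m+\log n)$ is optimal for $m=\Omega(n/\log n)$.

In architectures where qubits interact only through qumodes, that runtime is optimal for every $m$. A layer then contains at most $m$ two-body gates, so $T\ge(n-1)/m$. Our upper bound survives this restriction. Each of our $\cO(n)$ two-qubit gates reduces to single-qubit gates and $\cO(1)$ loops~\eqref{eq:loop} on any qumode. Executing these $m$ at a time gives runtime $\cO(T+n/m)$.

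On qubits alone, Kayal \emph{et al.}~\cite{kayal} obtain an exact QFT with $\cO(n\log n)$ gates. Mele, Eisert and Bittel~\cite{mele} report a further improvement by Zhou to $\cO(n(\log n)^{1/2+\delta})$. Their own circuit has linear size, but it uses measurements and feedforward and has inverse-polynomial error. Dong and Fan~\cite{dongfan} show that, under a weak counting exponential time hypothesis, every exact qubit circuit needs $\Omega(n\sqrt{\log n})$ two-qubit gates. Under that hypothesis, Corollary~\ref{cor:qft} gives hybrid circuits an asymptotic advantage in gate count, even with $\cO(1)$ photons per qumode.

\section{Conclusion}\label{sec:conclusion}

We have determined the optimal time for loading $n$ qubits into Gaussian wavepackets on $m$ qumodes. We have also found the trade-off between time and peak energy for arbitrary encodings, up to a factor $\cO(\log^2(m/\epsilon))$. For the QFT, we have removed the padding, the approximation error and the exponential runtime of Ref.~\cite{bierman}, by using the qumodes to carry geometric phases.

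All of these results concern ideal gates. Like the textbook circuit, our exact QFT uses exponentially small gate parameters. We have not optimized constants or analyzed noise, so we make no claim about break-even on present hardware.

Three questions remain open. The first is whether the logarithmic gap in the trade-off can be closed. The second is whether the $\log\log(m/\epsilon)$ term is necessary for encodings other than wavepackets. The third is whether an exact QFT of linear size and bounded energy is possible with $n^{o(1)}$ qumodes.

\appendix

\section{Fractional shifts of the window}\label{app:shift}

\begin{lemma}\label{lem:shift}
Let $K\ge A\ge32$ be powers of two, and let $\delta=e^{-\pi A/16}$. Then Eq.~\eqref{eq:shift} holds.
\end{lemma}
\begin{proof}
Let $M\in\{A,K\}$ and $z\in[A/4,3A/4]$. Define $\gamma_z\in\mathbb C^M$ by $\gamma_z(j)=e^{-\pi(j-z)^2/A}$ for $0\le j<A$, with all other entries zero. Poisson summation gives, for the periodized Gaussian,
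\begin{equation}\label{eq:poisson}
\tilde\gamma_z(j):=\sum_{l\in\mathbb Z}e^{-\pi(j+lM-z)^2/A}=\frac{\sqrt A}M\sum_{f\in\mathbb Z}e^{-\pi Af^2/M^2}e^{2\pi if(j-z)/M}.
\end{equation}
Bounding the Euclidean norm by the sum of the entries, we find
\begin{equation*}
\|\tilde\gamma_z-\gamma_z\|\le\sum_{j\in\mathbb Z\setminus[0,A)}e^{-\pi(j-z)^2/A}\le2\sum_{l\ge0}e^{-\pi(A/4+l)^2/A}\le\frac{2\delta}{1-e^{-\pi/2}}\le2.6\,\delta.
\end{equation*}
Let $\chi_z$ be the part of the last sum in Eq.~\eqref{eq:poisson} with $-M/2\le f<M/2$. The definition of $\sX_M^t$ gives $\sX_M^t\chi_z=\chi_{z+t}$ exactly. Within each band $f\in lM+[-M/2,M/2)$, the Fourier modes are orthogonal and have norm $\sqrt M$. Band $l\ne0$ therefore has norm at most $\sqrt A\,e^{-\pi A(|l|-1/2)^2}$, and
\begin{equation*}
\|\tilde\gamma_z-\chi_z\|\le3\sqrt A\,e^{-\pi A/4}\le0.4\,\delta.
\end{equation*}
Hence $\|\gamma_z-\chi_z\|\le3\delta$, and so $\|\sX_M^t\gamma_{A/2}-\gamma_{A/2+t}\|\le6\delta$ for $|t|\le A/4$.

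The vector $\gamma_z$ for $M=K$ is $\ket0$ tensored with the vector $\gamma_z$ for $M=A$. Comparing the two cases and dividing by $\|\gamma_{A/2}\|\ge1$ proves the claim.
\end{proof}

\section{Overlap of the block circuit with the QFT}\label{app:overlap}

This appendix proves Lemma~\ref{lem:overlap}.

\subsection{Lower bound on the overlap}

We follow the average-case reasoning of Ref.~\cite{optimistic}, with explicit constants. For real $t$ let
\begin{equation*}
\ket{\phi(t)}=D^{-1/2}\sum_{y=0}^{D-1}e^{2\pi ity/D}\ket y,\qquad\text{so that}\qquad\|\phi(t)-\phi(t')\|\le2\pi|t-t'|.
\end{equation*}
Let $x^{(1)},\dots,x^{(s)}$ be the base-$D$ digits of $x$, most significant first, and put $x^{(s+1)}=0$. Before the block reversal, block $j$ of $F_N\ket x$ is $\ket{\phi(\sum_{j'\ge j}x^{(j')}D^{j-j'})}$. Its argument is within $1/D$ of $t_j=x^{(j)}+x^{(j+1)}/D$. So $F_N\ket x$ is within $2\pi s/D$ of $\bigotimes_j\ket{\phi(t_j)}$.

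Now follow $\ket x$ through Eq.~\eqref{eq:optimistic}. Just before $P_{\rm even}$, each even block $j$ is in $\ket{\phi(x^{(j)})}$, and each odd block $j$ is in $F_D^\dagger\ket{\phi(t_j)}$. For even $j<s$, write $F_D^\dagger\ket{\phi(t_{j+1})}=\sum_z\alpha_z\ket z$. The gate $P_j$ produces $\sum_z\alpha_z\ket{\phi(x^{(j)}+z/D)}\ket z$. The distance $\epsilon_j$ of this state from $\ket{\phi(t_j)}\otimes F_D^\dagger\ket{\phi(t_{j+1})}$ satisfies
\begin{equation*}
\epsilon_j^2\le4\pi^2\sum_{z=0}^{D-1}|\alpha_z|^2\Bigl(\frac{z-x^{(j+1)}}D\Bigr)^2.
\end{equation*}
Write $z\equiv x^{(j+1)}+l\pmod D$ with $-D/2<l\le D/2$, and put $\vartheta=x^{(j+2)}/D\in[0,1)$. Then $\alpha_z=D^{-1}\sum_ye^{2\pi i(\vartheta-l)y/D}$ depends only on $l$ and $\vartheta$. For $|l|\ge2$, summing the geometric series gives $|\alpha_z|\le1/(2|l-\vartheta|)\le1/|l|$.

Fix $l$ and $\vartheta$, and let $x^{(j+1)}$ be uniform. Then $|z-x^{(j+1)}|$ equals $D-|l|$ with probability $|l|/D$, and equals $|l|$ otherwise. The mean of $(z-x^{(j+1)})^2/D^2$ is thus $\frac{|l|}D(1-\frac{|l|}D)\le|l|/D$. For uniform $x$ we obtain
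\begin{equation*}
\mathbb E\,\epsilon_j^2\le\frac{4\pi^2}D\Bigl(1+2\sum_{l=2}^{D/2}\frac1l\Bigr)\le\frac{8\pi^2b}D.
\end{equation*}
The state is a product over at most $s/2$ such pairs of blocks and over the unpaired blocks. After the final $F_{\rm odd}$, it is therefore within $\sum_j\epsilon_j$ of $\bigotimes_j\ket{\phi(t_j)}$. Minkowski's inequality, with $sb\le n$ and $D\ge64n^2$, gives
\begin{equation*}
\bigl(\mathbb E\,\|(\tilde F-F_N)\ket x\|^2\bigr)^{1/2}\le\frac{2\pi s}D+\pi s\sqrt{\frac{2b}D}\le\frac{2\pi}{64}+\frac{\pi\sqrt2}8<1.
\end{equation*}
The square of the left side is $2-2\operatorname{Re}c$. Hence $|c|\ge\frac12$.

\subsection{Computing the overlap}

Ref.~\cite{kayal} leaves open how to compute the corresponding constant for its circuit. For our circuit the constant is
\begin{equation}\label{eq:c}
c=N^{-3/2}\sum_{x,y}e^{-2\pi ixy/N}\bra y\tilde F\ket x,
\end{equation}
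and both factors in this sum can be written as products of small matrices.

Only the gate $P_j$ crosses the boundary between blocks $j$ and $j+1$, and it is a sum of $D$ product operators. So $\bra y\tilde F\ket x$ is a product of $s$ explicit matrices of dimension at most $D=\cO(n^2)$. The $j$th matrix depends only on the input and output digits of block $j$.

Matrix product approximations of the Fourier kernel are known~\cite{chenlindsey}, and the following simple one suffices. On power series, with the norm $\|\sum_lf_lt^l\|=\sum_l|f_l|$, define
\begin{equation*}
(\mathcal T_jf)(t)=e^{-\pi iy_j(x_j+t)}f\Bigl(\frac{x_j+t}2\Bigr),\qquad\|\mathcal T_j\|\le e^\pi.
\end{equation*}
By Eq.~\eqref{eq:qft}, $(\mathcal T_{sb}\cdots\mathcal T_11)(0)=e^{-2\pi ixy/N}$. By induction, each $\mathcal T_j\cdots\mathcal T_11$ is a phase times $e^{-i\theta t}$ with $0\le\theta<2\pi$. Its terms of degree at least $Q$ have total norm at most $e^{2\pi}(2\pi)^Q/Q!$. Discarding these degrees after every step replaces each $\mathcal T_j$ by a $Q\times Q$ matrix. This changes the final value by at most $ne^{\pi(n+2)}(2\pi)^Q/Q!$, which is below $2^{-p}$ for some $Q=\cO(n+p)$.

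By Cauchy--Schwarz, $\sum_{x,y}|\bra y\tilde F\ket x|\le N^{3/2}$. The replacement therefore changes $c$ by at most $2^{-p}$. The sum in Eq.~\eqref{eq:c} now factors into $s$ matrices of dimension at most $DQ$, each of which is a sum of $D^2$ explicit Kronecker products. Their product can be evaluated in time polynomial in $n$ and $p$. This completes the proof of Lemma~\ref{lem:overlap}.

\end{document}
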